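# Approximation exponents of complex algebraic numbers: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugeaud and Evertse expressed the exponents $w_n(\xi)$, $w_n^*(\xi)$, $\hat w_n(\xi)$ of a non-real algebraic number $\xi$ of degree $>n$ in terms of an algebraic invariant $t_n(\xi)$. We give a short proof of their formula, with one application of Schmidt's Subspace Theorem in its classical form and one application of Minkowski's first convex body theorem. We also recover their explicit values of these exponents by linear algebra. The same argument settles the case they left open, in which $n\ge 6$ is even and $n+2<\deg\xi\le 2n-2$.

## 1. Introduction

With regard to approximation by algebraic numbers of bounded degree, real algebraic numbers of large degree resemble typical real numbers. The corresponding statement for non-real numbers has exceptions. To describe them, we recall three exponents, due to Mahler, to Koksma, and to Bugeaud and Laurent, respectively (see [2, 3]). Write $H(P)$ for the largest absolute value of a coefficient of a polynomial $P$, and $H(\alpha)$ for the height of the minimal polynomial over $\mathbf Z$ of an algebraic number $\alpha$. For $\xi\in\mathbf C$ and $n\ge1$:

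- $w_n(\xi)$ is the supremum of the $w$ such that $0<|P(\xi)|\le H(P)^{-w}$ for infinitely many $P\in\mathbf Z[X]$ of degree $\le n$;
- $w_n^*(\xi)$ is the supremum of the $w$ such that $0<|\xi-\alpha|\le H(\alpha)^{-w-1}$ for infinitely many algebraic $\alpha$ of degree $\le n$;
- $\hat w_n(\xi)$ is the supremum of the $w$ such that, for all large $H$, some $P\in\mathbf Z[X]$ of degree $\le n$ and height $\le H$ satisfies $0<|P(\xi)|\le H^{-w}$.

Schmidt showed that $w_n(\xi)=w_n^*(\xi)=n$ for real algebraic $\xi$ of degree $>n$ (see [9]). By a theorem of Sprindžuk (see [2]), this is also the value at almost every real number, while the value at almost every complex number is $(n-1)/2$. Bugeaud and Evertse [4] discovered that at a non-real algebraic number of degree $>n$ the value may be either $(n-1)/2$ or $n/2$. Their central result, Theorem 4 of [4], says which one occurs in terms of the dimension $t_n(\xi)$ of a certain space of polynomials.

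The proof in [4, §§7–8] uses the Parametric Subspace Theorem to estimate all successive minima of a family of convex bodies, and of a section and a quotient of these bodies. For $w_n^*$ one needs in addition polynomials whose derivative at $\xi$ is large. They are constructed there in two separate cases, by further applications of the Subspace Theorem together with reduced lattice bases and a counting argument.

The proof below needs none of these steps. We first prove the upper bound for $w_n(\xi)$ by the usual descent on subspaces. We then apply Minkowski's first theorem to a box stretched slightly in the direction of a fixed polynomial $Q$ with a simple zero at $\xi$. The upper bound forces the resulting integer polynomial to lie far out in that direction, so its derivative at $\xi$ is automatically large. The two cases differ only in the choice of $Q$ and of the space containing it.

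Both devices have a history. The descent is Schmidt's. See [8, 9], and [1] for a general modern framework. An unpublished note of Evertse [5] treats the upper bound under a hypothesis that amounts here to $t_n(\xi)\le (n+1)/2$. The stretched box is adapted from an argument of Wirsing [10] for real numbers, reproduced in [3, Theorem 2.6]. What we add is that Wirsing's argument can be run inside a subspace that is extremal for the descent, because a suitable $Q$ exists there (Lemma 6.1).

Our computation of the exponents from $t_n(\xi)$ is modelled on the classical proof of Clifford's theorem on special divisors [6, Theorem IV.5.4], but uses no algebraic geometry. The results of [4] on approximation by algebraic integers are not considered here.

## 2. Main results

Throughout, $\xi$ is a non-real algebraic number of degree $d$, and $\bar\xi$ is its complex conjugate. The first statement is Theorem 1 of [4].

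**Theorem 1.** *Let $n\ge2$. Then $w_n(\xi)=w_n^*(\xi)=\hat w_n(\xi)$. The common value is $(d-2)/2$ if $d\le n+1$. If $d\ge n+2$, it is $(n-1)/2$ for odd $n$, and one of $(n-1)/2$, $n/2$ for even $n$.*

The next statement contains Theorems 2 and 3 of [4]. There the conditions below are shown to be sufficient, and their necessity is left open when $n+2<d\le 2n-2$.

**Theorem 2.** *Let $n\ge2$ be even and $d\ge n+2$. The common value in Theorem 1 is $n/2$ if and only if at least one of the following holds:*

**(i)** *$1,\ \xi+\bar\xi,\ \xi\bar\xi$ are linearly dependent over $\mathbf Q$;*

**(ii)** *$d=n+2$ and $[\mathbf Q(\xi):\mathbf Q(\xi)\cap\mathbf R]=2$.*

Both theorems will be derived from the formula of Bugeaud and Evertse [4, Theorem 4], whose proof is our main purpose. For $j\ge0$, let $W_j$ be the space of polynomials in $\mathbf Q[X]$ of degree $\le j$, and put
$$
V_j(\mu):=\{f\in W_j:\ \mu f(\xi)\in\mathbf R\}\quad(\mu\in\mathbf C^*),\qquad
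t_j=t_j(\xi):=\max_{\mu\in\mathbf C^*}\dim_{\mathbf Q}V_j(\mu).
$$

**Theorem 3.** *Let $2\le n<d$. Then*
$$
w_n(\xi)=w_n^*(\xi)=\hat w_n(\xi)=\max\Big\{\frac{n-1}{2},\ t_n(\xi)-1\Big\}.
$$

**The case $n=1$.** The statements in [4] include $n=1$, where they give the value $0$. This case is trivial, but needs a correction. Since $\xi\notin\mathbf R$, we have $|a\xi+b|\asymp\max\{|a|,|b|\}$ for real $a,b$, and $|\xi-\alpha|\ge|\operatorname{Im}\xi|$ for rational $\alpha$. With the definitions above, which are those of [4], it follows that $\hat w_1(\xi)=0$, whereas $w_1(\xi)=w_1^*(\xi)=-1$.

The proof of Theorem 3 consists of Lemmata 3.1 and 3.2 and Sections 5 and 6. It is independent of Section 4. Constants implied by $\ll$, $\gg$, $\asymp$ may depend on $\xi$, $n$, and on exponents, subspaces and bases once these have been fixed.

## 3. Deduction of Theorem 1 from Theorem 3

We begin with two elementary lemmata. The first is Lemma 4.2 of [4], with the same argument, and the second is standard.

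**Lemma 3.1.** *Let $0\le j<d$. Then $t_j\le (j+2)/2$. If $V=V_j(\mu)$ has dimension $(j+2)/2$, then $W_{j+1}=V\oplus XV$.*

**Proof.** Suppose that $A+XB=0$ with $A,B\in V=V_j(\mu)$. In the relation $\mu A(\xi)+\xi\cdot\mu B(\xi)=0$, the numbers $\mu A(\xi)$, $\mu B(\xi)$ are real and $\xi$ is not. So $A(\xi)=B(\xi)=0$, and $A=B=0$ because $j<d$. Thus $V+XV$ is a direct sum inside $W_{j+1}$, which has dimension $j+2$. ∎

**Lemma 3.2.** **(i)** *We have $w_n^*(\xi)\le w_n(\xi)$ and $\hat w_n(\xi)\le\max\{w_n(\xi),0\}$.*

**(ii)** *If $P\in\mathbf Z[X]$ has degree $\le n$ and $P(\xi)P'(\xi)\ne0$, then $P$ has a root $\alpha$ with*
$$
0<|\xi-\alpha|\le n\,|P(\xi)/P'(\xi)|,\qquad H(\alpha)\ll H(P).
$$

**Proof.** (i) If $\alpha$ has degree $\le n$ and is not conjugate to $\xi$, its minimal polynomial $P$ satisfies $0<|P(\xi)|\ll H(P)|\xi-\alpha|$. This gives the first inequality. If $w>0$ is admissible in the definition of $\hat w_n(\xi)$, the polynomials occurring there satisfy $0<|P(\xi)|\le H^{-w}\le H(P)^{-w}$. There are infinitely many of them, since $H^{-w}\to0$. This gives the second.

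(ii) Take the root nearest to $\xi$, and use $P'(\xi)/P(\xi)=\sum_i(\xi-\alpha_i)^{-1}$, where the $\alpha_i$ are the roots of $P$. The height bound holds because every divisor of $P$ in $\mathbf Z[X]$ has height $\ll H(P)$ [2, Lemma A.3]. ∎

**Proof of Theorem 1.** For $d\ge n+2$, combine Theorem 3 with Lemma 3.1.

Let $d\le n+1$, and let $G\in\mathbf Z[X]$ be the minimal polynomial of $\xi$. If $P\in\mathbf Z[X]$ has degree $\le n$ and $P(\xi)\neq0$, the resultant of $P$ and $G$ is a non-zero integer. As $|P(\bar\xi)|=|P(\xi)|$, this gives Liouville's inequality $|P(\xi)|^2H(P)^{d-2}\gg1$. By Lemma 3.2(i), all three exponents are at most $(d-2)/2$.

If $d\ge3$, the reverse inequalities follow from Theorem 3 with $d-1$ in place of $n$, since the exponents are non-decreasing in $n$. If $d=2$, apply Lemma 3.2(ii) to $P=yG+1$ for $y=1,2,\dots$. We obtain numbers $\alpha$ with $0<|\xi-\alpha|\ll y^{-1}\ll H(\alpha)^{-1}$, so $w_n(\xi)\ge w_n^*(\xi)\ge0$. The polynomial $P=1$ shows that $\hat w_n(\xi)\ge0$. ∎

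## 4. Deduction of Theorem 2 from Theorem 3

In this section $d\ge4$. Call an integer $j$ *exceptional* if $0\le j<d$ and $t_j=(j+2)/2$. By Lemma 3.1, it is enough to check that $t_j\ge(j+2)/2$. Exceptional integers are even, and $0$ is exceptional. By Theorem 3, the common value in Theorem 2 is $n/2$ precisely when $n$ is exceptional.

Put $K:=\mathbf Q(\xi)$ and $F:=K\cap\mathbf R$. For $j<d$, evaluation at $\xi$ maps $W_j$ isomorphically onto a subspace $W_j(\xi)$ of $K$. The non-zero spaces of the form $K\cap\mu^{-1}\mathbf R$ are exactly the spaces $aF$ with $a\in K^*$. Hence
$$
t_j=\max_{a\in K^*}\dim_{\mathbf Q}\big(W_j(\xi)\cap aF\big).\tag{4.1}
$$

The identity in the next proof, and part (i) of Lemma 4.2, come from [4, Lemma 6.1].

**Lemma 4.1.** *The integer $2$ is exceptional if and only if $1,\xi+\bar\xi,\xi\bar\xi$ are linearly dependent over $\mathbf Q$. In that case every even $j$ with $0\le j<d$ is exceptional.*

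**Proof.** Two linearly independent polynomials $f=\sum a_iX^i$ and $g=\sum b_iX^i$ of $W_2$ lie in a common $V_2(\mu)$ if and only if
$$
\frac{f(\xi)g(\bar\xi)-f(\bar\xi)g(\xi)}{\bar\xi-\xi}=p_{01}+p_{02}(\xi+\bar\xi)+p_{12}\,\xi\bar\xi
$$
vanishes, where $p_{il}=a_ib_l-a_lb_i$. Every non-zero vector of $\mathbf Q^3$ is a cross product of two rational vectors, so $(p_{01},p_{02},p_{12})$ ranges over $\mathbf Q^3\setminus\{0\}$. This proves the first assertion.

If $f,g\in V_2(\mu)$ are linearly independent, then $f/g$ is non-constant. So the $k+1$ polynomials $f^ig^{k-i}\in V_{2k}(\mu^k)$, $0\le i\le k$, are linearly independent. This proves the second. ∎

**Lemma 4.2.** **(i)** *If some positive integer is exceptional, then $[K:F]=2$.*

**(ii)** *If $[K:F]=2$ and $j$ is exceptional, then $d-2-j$ is exceptional.*

**Proof.** (i) If $j>0$ is exceptional, Lemma 3.1 gives $W_{j+1}(\xi)\subset aF+\xi aF$ for some $a\in K^*$. So $1,\xi,\xi^2$ are linearly dependent over $F$, while $\xi\notin F$.

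(ii) Both $d$ and $j$ are even, so $j\le d-2$. Let $\tau:K\to\mathbf Q$ be a linear form with kernel $W_{d-2}(\xi)$. Since $K$ is a field, the pairing $(x,y)\mapsto\tau(xy)$ is non-degenerate. The orthogonal complement of $W_j(\xi)$ contains $W_{d-2-j}(\xi)$, and equals it by a comparison of dimensions. The orthogonal complement of a space $aF$, $a\in K^*$, is an $F$-subspace of $K$ of dimension $d/2$ over $\mathbf Q$. So it equals $bF$ for some $b\in K^*$.

Choose $a$ attaining the maximum in (4.1). Then $W_j(\xi)+aF$ has dimension
$$
(j+1)+\frac d2-\frac{j+2}2=\frac{d+j}2 .
$$
Its orthogonal complement $W_{d-2-j}(\xi)\cap bF$ therefore has dimension $(d-j)/2$, as required. ∎

**Lemma 4.3.** *If $n$ is exceptional and $2<n<d-2$, then some $s$ with $0<s<n$ is exceptional.*

**Proof.** In this proof we identify $W_j$ with the space of rational binary forms of degree $j$ in $X,Y$, and write $f(\xi)$ for $f(\xi,1)$. By Lemma 4.2, the positive integer $n':=d-2-n$ is exceptional. Choose $V=V_n(\mu)$ and $V'=V_{n'}(\mu')$ of dimensions $(n+2)/2\ge3$ and $(n'+2)/2\ge2$.

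Take a non-zero $g\in V'$ divisible by $X$. The forms in $V$ divisible by $X$ make up a space of dimension $\ge2$, while $g$ has only finitely many divisors up to scalars. So some non-zero $f\in V$ is divisible by $X$ and does not divide $g$. Then $h:=\gcd(f,g)$ has degree $s$ with $0<s<n$. Write $f=hf_1$, $g=hg_1$, and note that none of these forms vanishes at $\xi$. Consider the linear map
$$
V\times V'\to W_{d-2-s},\qquad (A,B)\mapsto Ag_1-Bf_1=\Big(\frac Af-\frac Bg\Big)hf_1g_1 .
$$

The numbers $A(\xi)/f(\xi)$ and $B(\xi)/g(\xi)$ are real. Hence the image has dimension at most $t_{d-2-s}$, which is at most $(d-s)/2$ by Lemma 3.1.

Since $f_1,g_1$ are coprime, every element of the kernel is of the form $(Cf_1,Cg_1)$ with $C\in W_s$. Here $C(\xi)/h(\xi)=A(\xi)/f(\xi)$ is real, so the kernel has dimension at most $t_s$.

As $\dim(V\times V')=(d+2)/2$, we conclude that $t_s\ge (d+2)/2-(d-s)/2=(s+2)/2$. ∎

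**Proof of Theorem 2.** Under (i), $n$ is exceptional by Lemma 4.1. Under (ii), it is exceptional by Lemma 4.2(ii) with $j=0$.

Conversely, let $n$ be exceptional. If $d=n+2$, then (ii) holds by Lemma 4.2(i). If $d>n+2$, repeated use of Lemma 4.3 shows that $2$ is exceptional, and (i) holds by Lemma 4.1. ∎

**Remark.** The following picture suggested the argument, but is not needed for it. When $[K:F]=2$, the conjugates of $\xi$ fall into $d/2$ pairs, one for each embedding of $F$. Gluing the two points of each pair on the projective line gives a nodal curve of arithmetic genus $d/2$. Conditions (i) and (ii) correspond to the hyperelliptic and canonical cases of equality in Clifford's theorem. For that theorem on singular curves, see [7, Lemma 3.1].

## 5. A consequence of the Subspace Theorem

We use Schmidt's theorem in the following form [9, Chapter VI], with $\|\cdot\|$ the maximum norm.

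**Proposition 5.1.** *Let $L_1,\dots,L_m$ be linearly independent linear forms in $m\ge2$ variables with real algebraic coefficients, and let $\delta>0$. The non-zero $\mathbf x\in\mathbf Z^m$ with $|L_1(\mathbf x)\cdots L_m(\mathbf x)|<\|\mathbf x\|^{-\delta}$ lie in finitely many proper subspaces of $\mathbf Q^m$.*

From now on $2\le n<d$, so no non-zero element of $W_n$ vanishes at $\xi$. Put
$$
u:=\max\Big\{\frac{n-1}2,\ t_n-1\Big\}>0 .
$$
For a non-zero subspace $U$ of $W_n$, let $\mathbf RU$ be its real span in $\mathbf R[X]$. Let $r(U)\in\{1,2\}$ be the rank of the $\mathbf R$-linear map $\mathbf RU\to\mathbf C$, $P\mapsto P(\xi)$. If $r(U)=1$, then $U$ lies in some $V_n(\mu)$, so $\dim U\le t_n$. If $r(U)=2$, we use $\dim U\le n+1$. In both cases,
$$
\dim U\le r(U)\,(u+1).\tag{5.1}
$$

**Lemma 5.2.** *We have $w_n(\xi)\le u$.*

**Proof.** Suppose that for some $w>u$ the inequality $0<|P(\xi)|\le H(P)^{-w}$ has infinitely many solutions $P\in W_n\cap\mathbf Z[X]$. Let $U\subset W_n$ be a subspace of least dimension containing infinitely many of them. Put $m:=\dim U$ and $r:=r(U)$. Then $m\ge2$, since $|P(\xi)|\asymp H(P)$ on a one-dimensional subspace.

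Let $\mathbf x$ be the coordinate vector of $P\in U$ in a basis of the lattice $U\cap\mathbf Z[X]$, so that $\|\mathbf x\|\asymp H(P)$. Then $\operatorname{Re}P(\xi)$ and $\operatorname{Im}P(\xi)$ are linear forms in $\mathbf x$ with real algebraic coefficients, and together they have rank $r$. Choose $r$ independent forms among them, and add $m-r$ coordinates of $\mathbf x$ to obtain independent forms $L_1,\dots,L_m$. By (5.1), the solutions in $U$ satisfy
$$
|L_1(\mathbf x)\cdots L_m(\mathbf x)|\ll\|\mathbf x\|^{-rw+m-r}\le\|\mathbf x\|^{-r(w-u)}.
$$
By Proposition 5.1 with $\delta=(w-u)/2$, infinitely many of them lie in one proper subspace of $U$. This contradicts the choice of $U$. ∎

## 6. Proof of Theorem 3

By Lemmata 5.2 and 3.2(i), all three exponents are at most $u$, and it remains to show that $\hat w_n(\xi)\ge u$ and $w_n^*(\xi)\ge u$. We work in a subspace for which (5.1) is an equality.

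**Lemma 6.1.** *There are a non-zero subspace $U\subset W_n$ with $\dim U=r(U)(u+1)$ and a polynomial $Q\in\mathbf RU$ with $Q(\xi)=0$, $Q'(\xi)\ne0$.*

**Proof.** Put $q:=(X-\xi)(X-\bar\xi)\in\mathbf R[X]$. If $t_n\le(n+1)/2$, take $U=W_n$ and $Q=q$.

Otherwise $t_n=(n+2)/2=u+1$ by Lemma 3.1. Take $U=V_n(\mu)$ of this dimension, so that $r(U)=1$. By the same lemma, $q=A+XB$ with $A,B\in\mathbf RU$. Since $\mu A(\xi)$, $\mu B(\xi)$ are real and $q(\xi)=0$, we have $A(\xi)=B(\xi)=0$. Then $A'(\xi)+\xi B'(\xi)=q'(\xi)\ne0$, so one of $A,B$ serves as $Q$. ∎

**Lemma 6.2.** *We have $\hat w_n(\xi)\ge u$ and $w_n^*(\xi)\ge u$.*

**Proof.** Take $U$ and $Q$ from Lemma 6.1, and put $m:=\dim U$, $r:=r(U)$. The polynomials in $\mathbf RU$ vanishing at $\xi$ form a space of dimension $m-r$ containing $Q$. So $\mathbf RU$ has a basis $Q_1,\dots,Q_m$ in which $Q_{r+1},\dots,Q_m$ vanish at $\xi$ and $Q_m=Q$. Write elements of $\mathbf RU$ as $P=\sum y_iQ_i$, and let $c$ be the covolume of the lattice $U\cap\mathbf Z[X]$ in these coordinates.

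Fix $\varepsilon>0$. For $T\ge1$, consider the box
$$
|y_i|\le T^{-u-\varepsilon}\ \ (1\le i\le r),\qquad |y_i|\le T\ \ (r<i<m),\qquad |y_m|\le c\,T^{1+r\varepsilon}.
$$
Its volume is $2^mc\,T^{m-r(u+1)}=2^mc$. By Minkowski's first theorem, it contains a non-zero polynomial $P=P_T\in U\cap\mathbf Z[X]$. This polynomial satisfies
$$
0<|P(\xi)|\ll T^{-u-\varepsilon},\qquad H(P)\ll T^{1+2\varepsilon}.\tag{6.1}
$$
Since this holds for every $T\ge1$, we get $\hat w_n(\xi)\ge u/(1+2\varepsilon)$.

By Lemma 5.2, every non-zero integer polynomial $P$ of degree $\le n$ satisfies $|P(\xi)|\gg H(P)^{-u-\varepsilon/2}$. Comparing this with the first inequality in (6.1), we find that $H(P)/T\to\infty$ as $T\to\infty$. But $P-y_mQ$ has height $\ll T$. Hence $|y_m|/T\to\infty$, and for all large $T$,
$$
|P'(\xi)|\ge|y_m|\,|Q'(\xi)|-O(T)\ge T .
$$
By Lemma 3.2(ii) and (6.1), $P$ has a root $\alpha$ with
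$$
0<|\xi-\alpha|\ll T^{-u-1}\ll H(\alpha)^{-(u+1)/(1+2\varepsilon)}.
$$
As $T\to\infty$ these roots tend to $\xi$ without being equal to it, so there are infinitely many of them. Therefore $w_n^*(\xi)+1\ge(u+1)/(1+2\varepsilon)$. Letting $\varepsilon\to0$ gives both assertions. ∎

This proves Theorem 3, and with it Theorems 1 and 2. ∎
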